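# Smaller fields for secure multicast, via a linear bound on the number of coding edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an acyclic network with $t$ receivers and min-cut $n$, and a wiretapper who reads any $\mu$ edges. We show that the optimal secure rate $n-\mu$ is achievable over every field of size at least $\binom{n^3t}{\mu-1}+t$. For fixed $n$ and $\mu\ge2$, this lowers the best known exponent of $t$ from $\min\{2\mu-2,n\}$ to $\mu-1$. For $\mu=2$ and $n\ge4$ the new exponent is optimal, even among nonlinear codes. The main step is a proof that $O(n^3t)$ coding edges always suffice for multicast. This improves the $O(n^3t^2)$ bound of Langberg, Sprintson and Bruck and settles its dependence on $t$. We also show that no polynomial alphabet bound holds uniformly in $\mu$, even for two receivers.

## 1. Introduction

### Model

Fix integers $k,\mu\ge1$ and put $n=k+\mu$. A *network* is an acyclic multigraph with edge set $E$, one source and $t$ receivers. The source has no incoming edges and has $n$ edge-disjoint paths to each receiver. The min-cut may exceed $n$.

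Each edge carries one symbol of an alphabet $\Sigma$ of size $q\ge2$. The source holds a uniform message $S\in\Sigma^k$ and private randomness. Every other node sends functions of the symbols it receives. A code is *secure* if every receiver recovers $S$ and the symbols on any $\mu$ edges are jointly independent of $S$.

Let $Q(k,\mu,t)$ be the maximum, over networks with at most $t$ receivers, of the smallest alphabet size that admits a secure code, linear or not.

### Previous results

The following field sizes were known to suffice.

| Reference | Sufficient field size |
|---|---|
| Cai and Yeung [1] | $q>\binom{\lvert E\rvert}{\mu}$ and $q\ge t$ |
| El Rouayheb and Soljanin [2, Theorem 2] | $q>\binom{\lvert E\rvert-1}{\mu-1}+t$ |
| El Rouayheb, Soljanin and Sprintson [3] | $q\ge\binom{2n^3t^2}{\mu-1}+t$ |
| Silva and Kschischang [4] | $q=q_0^{\,n}$ for a prime power $q_0\ge t$ |

Corollary 1 of [3] is printed with $k$ in place of $n$, but its derivation gives $n$. Guang and Yeung [5] replace $\binom{|E|}{\mu}$ by a topology-dependent count of classes of wiretap sets. Feldman et al. [6] obtain small fields by giving up rate.

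Thus, at full rate and for fixed $n$ and $\mu\ge2$, the best worst-case bound I know of is $O(t^{\min\{2\mu-2,n\}})$. Finding tighter bounds is posed as a problem in [3].

The bound in [3] rests on a theorem of Langberg, Sprintson and Bruck [7]: $O(n^3t^2)$ encoding nodes suffice for multicast at rate $n$, and $\Omega(n^2t)$ can be necessary. This gap is still listed as open in [8]. A bound linear in $t$ was known for $n=2$ [9].

On the lower-bound side, $\Omega(\sqrt t)$ symbols can be necessary [2, 9]. The lower bounds in [6] and [4] concern securing a prescribed network code, or all network codes at once. They do not bound $Q$.

### New results

Put
$$c(n,t)=n\binom{n+1}{2}(t-1).$$

**Theorem 1.** Let $N=\min\{|E|,\ n+c(n,t)\}$, so that $N\le n^3t$. Every network has a secure linear code over every finite field of size
$$q\ \ge\ \binom{N-1}{\mu-1}+t .$$

This contains Theorem 2 of [2], and gives $Q=O(t^{\mu-1})$ for fixed $n$ and $\mu\ge2$. For $n=4$ and $\mu=2$ it requires $q\ge41t-37$, where [3] requires $128t^2+t$ and [4] requires at least $t^4$.

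**Theorem 2.** Every network has a linear multicast code of rate $n$ in which at most $c(n,t)=O(n^3t)$ edges combine two or more symbols.

The linear dependence on $t$ is optimal. Section 7 shows that the factor $n^3$ cannot be replaced by $n^2$.

The next two theorems hold for arbitrary codes, including nonlinear ones.

**Theorem 3.** Let $k,\mu\ge2$ and $t\ge3$. Put $m=\lfloor k/2\rfloor+1$ and $r=\lfloor\sqrt{t/3}\rfloor$. Then
$$Q(k,\mu,t)\ge r^2\lfloor m^2/4\rfloor-1 .$$

Together with Theorem 1, this gives, for $n\ge4$ and $t\ge3$,
$$\Omega(n^2t)\le Q(n-2,2,t)\le O(n^3t).$$
So for two wiretapped edges and any fixed $n\ge4$, the worst-case alphabet size is $\Theta(t)$.

**Theorem 4.** Let $2\le d\le k$ and $d(d-1)\le\mu$.

- (a) For every integer $r\ge2$ with $r(r+1)\le t$, we have $Q(k,\mu,t)>r^{d-1}/d$.
- (b) If $d$ is odd, then $Q(k,\mu,2)>2^{(d-1)/2}/d$.

By (a), the exponent of $t$ must be at least $(\min\{k,\lfloor\sqrt\mu\rfloor\}-1)/2$. With $k=d$ and $\mu=d(d-1)$, the network in (b) has $O(d^2)$ edges. It therefore needs an alphabet of size $2^{\Omega(\sqrt{|E|})}$, although $\mathbb F_2$ suffices for two receivers without secrecy.

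## 2. Reduction to a minimal digraph

Choose $n$ edge-disjoint paths to each receiver. Call the first edges of the paths to receiver 1 the *roots*. Let $R_i$ be the set of last edges of the paths to receiver $i$.

Form a digraph on the vertex set $E$ with two kinds of arcs:

- an arc $ee'$ whenever the head of $e$ is the tail of $e'$;
- an arc from each root to each non-root edge leaving the source.

This digraph is acyclic, and the roots have in-degree zero.

An *$i$-linkage* is a set of $n$ vertex-disjoint paths from the roots to $R_i$. One-vertex paths are allowed. An $i$-linkage exists: take the chosen paths to receiver $i$, and prefix distinct unused roots to those that do not already start at a root.

Delete arcs one at a time, as long as an $i$-linkage survives for every $i$. Call the result $D$. Every arc of $D$ is *essential* for some $i$, meaning that every $i$-linkage uses it. A *coding vertex* is a vertex of in-degree at least two in $D$.

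Suppose we assign row vectors $f_v\in\mathbb F_q^n$ to the vertices so that each non-root vector lies in the span of the vectors of its in-neighbours. This defines a linear code on the original network: edge $v$ carries $f_vX$, where $X\in\mathbb F_q^n$ is held by the source.

## 3. Counting the coding vertices

**Proposition 5.** $D$ has at most $c(n,t)$ coding vertices.

We construct a nonsingular triangular matrix indexed by the coding vertices and bound its rank. This strategy is in the spirit of the representative-set arguments for cut sparsifiers of Kratsch and Wahlström [10] and of He, Li and Wahlström [11]. The latter also use a topological order. Our matrix compares how two receivers decode the same injected error.

Give each arc $uv$ an indeterminate weight $z_{uv}$, and work over $\mathbb Q(z)$. Let $P(u,v)$ be the sum, over all paths from $u$ to $v$, of the product of their arc weights. In particular $P(u,u)=1$. Define the row vector
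$$f_v=(P(\sigma,v))_{\sigma\text{ a root}}.$$

Let $B_i$ be the $n\times n$ matrix with rows $f_w$, $w\in R_i$. By the Lindström–Gessel–Viennot lemma, $\det B_i$ is a signed sum of the weights of the $i$-linkages. These weights are distinct monomials, so $B_i$ is invertible.

We may therefore define a column vector $g_u^i$ by
$$f_w\,g_u^i=P(u,w)\qquad\text{for all }w\in R_i. \tag{1}$$
It is the decoding error of receiver $i$ when a unit error is injected at $u$.

Fix a topological order $<$ of $D$.

**Lemma 6.** Suppose the arc $av$ is essential for $i$.

- (a) We have $f_vg_v^i=1$ and $f_ag_v^i=1/z_{av}$. Also $f_bg_v^i=0$ for every in-neighbour $b\ne a$ of $v$.
- (b) For every $u<v$, either $f_ug_v^i=0$, or $f_bg_u^i=P(u,b)$ for every in-neighbour $b$ of $v$, including $a$.

*Proof.* By Menger's theorem, a set $C$ of at most $n-1$ vertices meets every path from the roots to $R_i$ in $D-av$. In any $i$-linkage, each of the $n-1$ paths not using $av$ meets $C$. Hence $|C|=n-1$, and the path using $av$ avoids $C$.

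Let $T$ be the set of vertices of $D-av-C$ that can reach $R_i$ in that digraph. Then:

- $T$ contains $v$ and contains no root;
- $a\notin T\cup C$;
- $R_i\subseteq T\cup C$;
- every arc entering $T$, other than $av$, has its tail in $C$.

Call a scalar function $x$ on the vertices *consistent* if $x_w=\sum_b z_{bw}x_b$ for every $w\in T$, where $b$ ranges over the in-neighbours of $w$. The function $P(u,\cdot)$ is consistent whenever $u\notin T$. In particular, each coordinate of $w\mapsto f_w$ is consistent.

*Claim.* A consistent function that vanishes on $R_i$ vanishes on $T\cup C\cup\{a\}$.

To see this, note that the values of a consistent function on $T$ are determined linearly by its $n$ values on $C\cup\{a\}$. So there is an $n\times n$ matrix $L$ with $x|_{R_i}=L\,x|_{C\cup\{a\}}$ for all consistent $x$. Applying this to the coordinates of $f$ gives $B_i=L\,(f_w)_{w\in C\cup\{a\}}$. Thus $L$ is invertible, which proves the claim.

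Now consider
$$x_w=f_wg_v^i-P(v,w)-\mathbf 1[w=a]/z_{av}.$$
This function is consistent. In the equation at $v$, the term $P(v,v)=1$ is balanced by the correction at $a$. No other vertex of $T$ has $a$ as an in-neighbour. By (1), $x$ vanishes on $R_i$. The claim gives
$$f_ag_v^i=1/z_{av},\qquad f_wg_v^i=P(v,w)\quad\text{for }w\in T\cup C. \tag{2}$$
Every in-neighbour $b\neq a$ of $v$ lies in $T\cup C$ and has $P(v,b)=0$. This proves (a).

For (b), let $u<v$. If $u\in T$, then (2) gives $f_ug_v^i=P(v,u)=0$. If $u\notin T$, then $w\mapsto f_wg_u^i-P(u,w)$ is consistent and vanishes on $R_i$. By the claim it vanishes on $T\cup C\cup\{a\}$, which contains every in-neighbour of $v$. ∎

*Proof of Proposition 5.* For each coding vertex $v$, choose distinct in-neighbours $a,b$ and receivers $i,j$ such that $av$ is essential for $i$ and $bv$ is essential for $j$. These four choices depend only on $v$. For coding vertices $u$ and $v$, put
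$$\Phi(u,v)=(f_ug_v^i)\,(f_ug_v^j)\,\bigl(f_a(g_u^i-g_u^j)\bigr).$$

Lemma 6(a), applied to both arcs, gives
$$\Phi(v,v)=1\cdot1\cdot(1/z_{av}-0)\ne0.$$

Suppose $u<v$ and the first two factors of $\Phi(u,v)$ are nonzero. Lemma 6(b), applied to both arcs, gives
$$f_ag_u^i=P(u,a)=f_ag_u^j,$$
so the third factor is zero. Hence $\Phi$ is triangular with nonzero diagonal, and its rank is the number of coding vertices.

Finally, write $g_u^i-g_u^j=(g_u^i-g_u^1)-(g_u^j-g_u^1)$ and expand the product. Every column $\Phi(\cdot,v)$ is then a linear combination of the functions
$$u\longmapsto (f_u)_\alpha\,(f_u)_\beta\,(g_u^\ell-g_u^1)_\gamma ,$$
where $1\le\alpha\le\beta\le n$, $1\le\gamma\le n$ and $2\le\ell\le t$. There are $c(n,t)$ such functions, so $\operatorname{rank}\Phi\le c(n,t)$. ∎

## 4. Proofs of Theorems 1 and 2

We run on $D$ the greedy algorithm of Jaggi et al. [12], with the secrecy constraints of [2]. The vectors $f_v$ are now chosen afresh in $\mathbb F_q^n$.

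Call the roots and the coding vertices *generators*. By Proposition 5 there are at most $N$ of them.

Let $X=(K,S)$, where the key $K\in\mathbb F_q^\mu$ is uniform and independent of $S$. Let $Z$ be the space of row vectors whose first $\mu$ coordinates vanish. Write $\langle W\rangle$ for the span of the vectors of a vertex set $W$.

Fix an $i$-linkage for each $i$. We process the roots first, then the other vertices in topological order, and maintain two invariants.

- **(I1)** For each $i$, the vectors of the last processed vertices on the $n$ paths of its linkage form a basis.
- **(I2)** $\langle W\rangle\cap Z=0$ for every set $W$ of at most $\mu$ processed vertices.

**Roots.** If $\mu=1$, give the roots any basis whose vectors all have first coordinate 1. If $\mu\ge2$, then $q\ge\binom{n-1}{\mu-1}+1\ge n$. Give the roots the vectors $(1,\gamma,\dots,\gamma^{n-1})$ for $n$ distinct $\gamma\in\mathbb F_q$. In both cases the invariants hold.

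**Non-generators.** A vertex with one in-neighbour copies that neighbour's vector. A vertex with none gets the zero vector. Both invariants persist.

**Coding vertices.** Let $U$ be the span of the vectors of the in-neighbours of a coding vertex $v$. We choose $f_v\in U$ outside the following subspaces.

1. For each linkage through $v$, the span of the current vectors on its other $n-1$ paths. By (I1), this span misses the vector of the predecessor of $v$ on its path, so it does not contain $U$.
2. For each set $W$ of $\mu-1$ earlier generators, the space $Z+\langle W\rangle$, provided that it does not contain $U$.

We must avoid at most $t+\binom{N-1}{\mu-1}\le q$ proper subspaces of $U$. Their union has at most $1+q(|U|/q-1)<|U|$ elements, so $f_v$ exists. Condition 1 preserves (I1).

Every earlier vector is zero or the vector of an earlier generator. So it suffices to check (I2) for $W\cup\{v\}$, where $W$ is a set of $\mu-1$ earlier generators.

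- If $U\not\subseteq Z+\langle W\rangle$, then $f_v\notin Z+\langle W\rangle$. Together with $\langle W\rangle\cap Z=0$, this gives (I2).
- If $U\subseteq Z+\langle W\rangle$, let $b$ be an in-neighbour of $v$. Then (I2) for $W\cup\{b\}$ forces $f_b\in\langle W\rangle$. Hence $f_v\in\langle W\rangle$, and (I2) again holds.

At the end, (I1) lets every receiver recover $X$. By (I2), a basis for the span of any $\mu$ edge vectors has linearly independent key parts. The corresponding symbols are therefore uniform given $S$, and they determine all the tapped symbols. This proves Theorem 1.

For Theorem 2, give the roots the standard basis and omit (I2) and condition 2. Any field with $q\ge t$ then works, and only the coding vertices combine symbols. ∎

## 5. A linear lower bound

### Describing the networks

In our lower-bound networks the source has exactly $n$ outgoing edges. They carry the *source symbols* $Y\in\Sigma^n$.

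Each named symbol is carried by one edge, whose head has an edge to every node that uses the symbol. The notation $w=[u,u']$ introduces a node that uses $u$ and $u'$ and has a single outgoing edge, carrying $w$. A receiver is specified by the list of $n$ named symbols that it uses.

In any code, $w$ is a function of $(u,u')$, and each receiver's list determines $S$.

**Lemma 7.** In a secure code on such a network, $Y$ and every receiver's list are uniform on $\Sigma^n$. Moreover, $S$ is a function of $Y$, and $S$ together with any $\mu$ coordinates of $Y$ determines $Y$.

*Proof.* Let $X$ be $Y$ or a receiver's list. In either case $X$ determines $S$. For a set $W$ of $\mu$ positions, and with entropies in base $q$,
$$k=H(S\mid X_W)\le H(X\mid X_W)\le k.$$
Hence $H(X\mid S,X_W)=0$, and the other $k$ coordinates are jointly uniform given $X_W$. Since $k\ge1$ and $W$ is arbitrary, each coordinate is uniform given all the others. So $X$ is uniform. ∎

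Say that a symbol is *bijective in* an argument if it is a bijective function of that argument for every fixed value of its other arguments. We will use the following observation.

**(T)** Suppose $(u_1,\dots,u_j)$ and $(w_1,\dots,w_j)$ are both uniform on $\Sigma^j$, and the second tuple is a function of the first. Then this function is a bijection. If only $w_j$ depends on $u_j$, then $w_j$ is bijective in $u_j$. So is any single symbol through which all of that dependence passes.

### Proof of Theorem 3

**The network.** Group $2m$ source symbols into pairs $(y_l,y_l')$, $1\le l\le m$. The remaining $n-2m\ge\mu-2$ source symbols are *spare* and belong to every receiver's list.

For $0\le a\le r$, let $p_{l,a}=[y_l,y_l']$. For each $0\le a<b\le r$, add a receiver with list $(p_{l,a},p_{l,b})_{l\le m}$.

For each $(a,b)\in\{1,\dots,r\}^2$, build a triangular array. Let $w^{ab}_{l,l}$ be $p_{l,a}$ for odd $l$ and $p_{l,b}$ for even $l$. For $l<l'$, let
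$$w^{ab}_{l,l'}=[\,w^{ab}_{l,l'-1},\ w^{ab}_{l+1,l'}\,].$$
Add two receivers, with lists $(p_{l,0},w^{ab}_{1,l})_{l\le m}$ and $(p_{l,0},w^{ab}_{l,m})_{l\le m}$.

There are $\binom{r+1}2+2r^2\le3r^2\le t$ receivers, and each has $n$ edge-disjoint paths. For the first kind, route $y_l$ to $p_{l,a}$ and $y_l'$ to $p_{l,b}$. For the others, route $y_l$ to $p_{l,0}$, and route $y_l'$ to $w^{ab}_{l,l}$ and onward through the array with one index fixed at $l$.

**Pairwise independence.** Fix a secure code. By Lemma 7, the base $(w^{ab}_{l,l})_l$ of each array is uniform. Apply (T) to $(w^{ab}_{1,1},\dots,w^{ab}_{1,l'})$. It shows that $w^{ab}_{l,l'}$, as a function of the base, is bijective in $w^{ab}_{l',l'}$. By symmetry it is bijective in $w^{ab}_{l,l}$. In particular it is uniform.

Let $\mathcal F$ consist of the symbols $w^{ab}_{l,l'}$ with $l'-l$ odd. Then $|\mathcal F|=r^2\lfloor m^2/4\rfloor$. We claim that any two members of $\mathcal F$ are jointly uniform.

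- If their intervals $[l,l']$ differ, one interval has an endpoint $s$ outside the other. Condition on all source pairs except pair $s$. One symbol is then fixed and the other is uniform, so they are independent.
- If their intervals coincide, their labels $(a,b)$ differ. The two endpoints have opposite parity, so at some endpoint $s$ the arrays use symbols $p_{s,c}$ and $p_{s,c'}$ with $c\ne c'$. These are jointly uniform by Lemma 7. Given all the other source pairs, our two symbols are bijective images of them.

**Counting.** Fix the values of $S$ and of $\mu-2$ spare symbols. By secrecy and Lemma 7, this leaves a set $\Omega$ of exactly $q^2$ values of $Y$.

Any two members of $\mathcal F$, together with those spare symbols, are uniform on $\Sigma^\mu$ and independent of $S$. So the two members map $\Omega$ bijectively onto $\Sigma^2$.

We finish with the classical count for orthogonal Latin squares. Fix $\omega\in\Omega$. For each $w\in\mathcal F$, exactly $q-1$ other points of $\Omega$ have the same value of $w$ as $\omega$. These sets of points are pairwise disjoint. Hence $|\mathcal F|(q-1)\le q^2-1$, which gives $q\ge|\mathcal F|-1$. ∎

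## 6. Proof of Theorem 4

The argument adapts to nonlinear codes the second-moment method that Gopi, Guruswami and Yekhanin [13] used for linear maximally recoverable codes.

Split the $n$ source symbols into $d$ *blocks* of $d$ symbols, a set $U$ of $k-d$ symbols, and a set $V$ of $\mu-d(d-1)$ symbols. We build the same subnetwork on each block. Each receiver takes $U$, $V$, and the same pattern of $d$ symbols from every block.

We will arrange that, in every secure code, each block has $M$ *views* with the following property.

**(V)** A view is a list of $d-1$ named symbols of the block's subnetwork. Each of its level sets in $\Sigma^d$ has exactly $q$ points. Any two different views together determine the block.

### The two constructions

Write $y_1,\dots,y_d$ for the symbols of one block.

**Part (a).** Let $x_{l,a}=[y_l,y_{l+1}]$ for $1\le l<d$ and $1\le a\le r$. Use the following $r(r+1)$ receiver patterns.

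- For each $a$, the patterns $(y_1,x_{1,a},\dots,x_{d-1,a})$ and $(x_{1,a},\dots,x_{d-1,a},y_d)$.
- For each $a<b$ and each parity, the pattern obtained from $(y_1,\dots,y_d)$ by replacing $(y_l,y_{l+1})$ with $(x_{l,a},x_{l,b})$ for all $l<d$ of that parity.

In each pattern the $j$th entry is $y_j$ or uses $y_j$ directly. This gives the required disjoint paths.

By Lemma 7 and (T), each $x_{l,a}$ is bijective in both arguments. Also, $(x_{l,a},x_{l,b})$ determines $(y_l,y_{l+1})$ when $a\ne b$.

Take as views the $M=r^{d-1}$ lists $(x_{1,a_1},\dots,x_{d-1,a_{d-1}})$. For any fixed value of a view, each value of any one $y_l$ extends to exactly one value of the block. Two different views together reveal some $y_l$. So (V) holds.

**Part (b).** For each even $l<d$, let
$$x_l=[y_{l-1},y_l],\qquad x_l'=[y_l,y_{l+1}],\qquad z_l=[x_l,x_l'].$$
Receiver 1 takes $y_1$ and all pairs $(x_l,z_l)$, along the paths $y_l\to x_l$ and $y_{l+1}\to x_l'\to z_l$. Symmetrically, receiver 2 takes $y_d$ and all pairs $(x_l',z_l)$.

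By (T) for receiver 1, $x_l$ is bijective in $y_l$, while $z_l$ and $x_l'$ are bijective in $y_{l+1}$. By (T) for receiver 2, $x_l'$ is bijective in $y_l$, while $z_l$ and $x_l$ are bijective in $y_{l-1}$.

A view chooses either $(x_l,x_l')$ or $(y_l,z_l)$ for each even $l$. Thus $M=2^{(d-1)/2}$. Given the value of either pair, each value of $y_{l-1}$ extends to exactly one triple $(y_{l-1},y_l,y_{l+1})$, and so does each value of $y_{l+1}$. Hence, given the value of a view, each value of any one odd-indexed symbol extends to exactly one value of the block. Two different views reveal both $y_l$ and $x_l$ for some even $l$, and hence reveal $y_{l-1}$. So (V) holds.

Both parts of Theorem 4 now follow from the next lemma.

**Lemma 8.** If a secure code satisfies (V), then $M\le d(q-1)$.

*Proof.* Work with real functions on $\Sigma^n$. Since $Y$ is uniform, conditional expectation given a function of $Y$ is the orthogonal projection that averages over its level sets. Define the following projections.

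- $\Pi$ conditions on $S$.
- $J$ projects onto the constants.
- $\Lambda$ conditions on all source symbols outside $U$.
- $P_{i,\alpha}$ conditions on view $\alpha$ of block $i$ and on all source symbols outside that block.

Put $A_i=M^{-1}\sum_\alpha P_{i,\alpha}$. The operators $\Lambda,A_1,\dots,A_d$ are positive semidefinite and fix the constants. They commute, because they act on different tensor factors.

*Step 1: secrecy.* The product $\Lambda P_{1,\alpha_1}\cdots P_{d,\alpha_d}$ conditions on $V$ and on one view of each block. These are exactly $\mu$ edge symbols, so the product sends every function of $S$ to its mean. Averaging over the views gives
$$\Lambda A_1\cdots A_d\,\Pi=J. \tag{3}$$

*Step 2: traces on one block.* Let $F$ be an operator acting only on block $i$, where it acts as $F^\circ$. The $(y,y')$ entry of $\Lambda F$ vanishes unless $y$ and $y'$ agree on the $\mu$ coordinates outside $U$ and block $i$. The $(y,y')$ entry of $\Pi$ is $q^{-\mu}\,\mathbf 1[S(y)=S(y')]$. By Lemma 7, both entries can be nonzero only if $y=y'$. Therefore
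$$\operatorname{tr}(\Pi\Lambda F)=q^{-\mu}\operatorname{tr}(\Lambda F)=\operatorname{tr}F^\circ. \tag{4}$$

By (V), $\operatorname{tr}P_{i,\alpha}^\circ=q^{d-1}$. For $\alpha\ne\beta$, level sets of the two views meet in at most one point, so $\operatorname{tr}(P_{i,\alpha}^\circ P_{i,\beta}^\circ)=q^{d-2}$. Hence
$$\operatorname{tr}\bigl((I-qA_i^\circ)^2\bigr)=q^d-2q^d+q^2\,\frac{q^{d-1}+(M-1)q^{d-2}}{M}=\frac{q^d(q-1)}M. \tag{5}$$

*Step 3: combining the blocks.* For a sufficiently large constant $C$,
$$I\ \preceq\ \sum_{i=1}^d(I-qA_i)^2+C\,A_1\cdots A_d. \tag{6}$$
To check this, use a common orthonormal eigenbasis. If some $A_i$ has eigenvalue zero on a basis vector, the sum contributes at least 1 there. Otherwise the product has a positive eigenvalue there.

Let $\rho=\Lambda(\Pi-J)\Lambda=\Lambda\Pi\Lambda-J$, which is positive semidefinite. Equations (3)–(5) give
$$\operatorname{tr}\rho=q^d-1,\qquad \operatorname{tr}(\rho A_1\cdots A_d)=0,$$
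$$\operatorname{tr}\bigl(\rho(I-qA_i)^2\bigr)=\frac{q^d(q-1)}M-(q-1)^2 .$$
Taking the trace of (6) against $\rho$ yields
$$q^d-1\le \frac{d\,q^d(q-1)}M-d(q-1)^2\le\frac{d\,q^d(q-1)}M-1 .$$
Thus $M\le d(q-1)$. ∎

## 7. The factor $n^3$ in Theorem 2 cannot be $n^2$

**Proposition 9.** For $n=3^s$ with $s\ge1$, and $t\ge2$, some network needs $(t-1)(11^s-3^s)/2=\Omega(n^{2.18}t)$ encoding nodes for multicast at rate $n$.

*Proof.* A *gadget of order $m$* is a digraph with $m$ purple input edges, $m$ red output edges and $m$ blue output edges. Each vertex is a *split* (purple in, red and blue out) or a *merge* (red and blue in, purple out). There are therefore $m$ more splits than merges.

We require a gadget to be acyclic in three orientations: as given, with red and purple reversed, and with blue and purple reversed. The red and purple edges form a flow from the inputs to the red outputs, and the second orientation is its residual graph. So that orientation is acyclic exactly when this flow is unique. The same holds for blue.

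The following example, from Xu, Shang and Han [14], is a gadget of order 3 with 11 vertices. Take inputs $y_1,y_2,y_3$ and merges
$$a=[y_1,y_2],\quad b=[a,y_3],\quad c=[y_2,b],\quad e=[c,a],$$
with first arguments red and second arguments blue. Each of the seven symbols enters a split. The red outputs are $y_3,b,e$, and the blue outputs are $y_1,c,e$.

Tracing disjoint paths back from the red outputs forces, in turn, $b\leftarrow a$, $e\leftarrow c$, $c\leftarrow y_2$ and $a\leftarrow y_1$. From the blue outputs it forces $e\leftarrow a$, $a\leftarrow y_2$, $c\leftarrow b$ and $b\leftarrow y_3$. So both flows are unique.

Now take two gadgets, the second of order $m$. In the first, replace each split by a copy of the second, each merge by a fully reversed copy, and each edge by $m$ edges of the same colour. In any of the three orientations, a cycle would either lie inside one copy or project to a closed walk in the first gadget. Both are impossible, so the result is a gadget. Orders multiply, and so do vertex counts. Iterating gives a gadget of order $3^s$ with $11^s$ vertices and $(11^s-3^s)/2$ merges.

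Chain $t-1$ copies after the source, feeding the blue outputs of each into the next. Attach a receiver to each set of red outputs and to the last set of blue outputs. By uniqueness of the flows, deleting either input of any merge lowers some receiver's min-cut below $n$. So every merge must use both of its inputs. ∎

Thus neither end of the gap in [7] is the true order of the encoding complexity. It is linear in $t$, with an exponent of $n$ between $\log_3 11$ and $3$.

## 8. What remains open

For $\mu\ge3$, the exponents of $t$ in Theorem 1 and in Theorems 3 and 4 do not match. For $\mu=1$, Theorem 1 gives only the known bound $t+1$. When $t$ is small and $\mu$ is comparable to $n$, the extension fields of [4] can still be smaller than the fields of Theorem 1.
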